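\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pa}{\parallel}

\title{Saddlepoint approximations for likelihood ratio like statistics without a smoothness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolassa and Robinson showed that integrating the formal saddlepoint density gives the tail probability of a likelihood ratio-like statistic with relative error $O(1/n)$, provided that a Cram\'er-type smoothness condition holds. We prove that, with at least $14$ degrees of freedom, this condition can be dropped. The error is uniform from the centre of the distribution into the large deviation region. The summands may be lattice, need not be identically distributed, and may be conditioned on lattice components. With two or more degrees of freedom the relative error still decays as a power of $n$, and it is $O(1/n)$ under a weakened smoothness condition. The results apply to permutation tests with arbitrary bounded scores. They also give the rate $O(1/n)$ in the chi-squared approximation to the multinomial likelihood ratio statistic with at least $15$ cells.
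\end{abstract}

\section{Introduction}

Let $\bar X$ be a mean of $n$ independent random vectors and $\Lambda$ the Legendre transform of their average cumulant generating function. In an exponential family $n\Lambda(\bar X)$ is the log likelihood ratio, and the same construction gives natural statistics for bootstrap and permutation tests. Robinson, Ronchetti and Young \cite{RRY} approximated the tails of such statistics to relative order $1/n$ when a density exists. Kolassa and Robinson \cite{KR} replaced the density by their condition (A4), which makes the characteristic function of the sum small up to frequencies of order $n^2$. Later applications, such as \cite{SR}, assume this condition. It fails for counts, binary responses, rounded measurements and Wilcoxon scores.

We show here that the conclusion of \cite{KR} holds with no smoothness at all once there are $14$ degrees of freedom. Some restriction on the dimension is necessary, since the statement is false with four. We do not determine the least dimension that suffices.

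Without smoothness, errors of order $1/n$ have been known for quadratic forms. Following Esseen \cite{Es}, Bentkus and G\"otze \cite{BG} obtained this absolute error in dimension at least $9$, and G\"otze and Zaitsev \cite{GZ} in dimension at least $5$. Fang, Liu and Shao \cite{FLS} deduced the relative error $O((1+x^6)/n)$ for the normal approximation at $x=O(n^{1/6})$ standard deviations. These theorems do not cover $n\Lambda(\bar X)$, whose expansion has a cubic term of order $n^{-1/2}$. Even for a multinomial distribution with $k\ge9$ cells, the best absolute error we have found for the likelihood ratio statistic is $O(n^{-1+5/(6k-4)})$, due to Assylbekov \cite{As}, improving on \cite{UZ}. Puchkin and Ulyanov \cite{PU} identify the cubic term as the obstacle, and come within logarithms of $1/n$ by randomizing the statistic. The bounds in \cite{UZ,As} rest on counts of lattice points in convex bodies, and the estimates available for general bodies \cite{Guo} fall short of the order needed in every dimension. For a univariate mean, a vanishing relative error without smoothness is obtained in \cite{NRK}.

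Our main device removes the cubic term. A real cubic form in $13$ variables vanishes on some $5$-dimensional subspace. Near each point of a level surface of $\Lambda$ we find such a subspace in the tangent space and cut the sample space into parallel slabs, whose thickness is that of a single summand. On each slab the statistic is quadratic to within $O(1/n)$. We then need a sharp estimate for quadratic forms on a thin slab in an arbitrary direction. For this we use G\"otze's symmetrization \cite{Go}, a reduction to random lattices in the manner of \cite{BG,GZ}, and a two-scale refinement of the multiplicative inequality of \cite{BG}.

Section 2 states the main theorem and derives chi-squared forms of the approximation. Section 3 treats multinomial and permutation tests. Section 4 contains the proof of the main theorem.

\section{Notation and main result}

Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$, whose laws may depend on $n$. Write $d=d_0+m$, and use subscripts $0$ and $1$ for the first $d_0$ and last $m$ coordinates of a vector. The first $d_0$ coordinates of each summand are integers; $d_0=0$ is allowed. Put
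\[
S=\sum_jX_j,\qquad \bar X=S/n,\qquad \kappa(\tau)=n^{-1}\log\E e^{\tau\cdot S},\qquad V_\tau=\kappa''(\tau).
\]
The conjugate law $\Pp_\tau$ has density $e^{\tau\cdot S-n\kappa(\tau)}$. Let $\varphi_\tau$ be the characteristic function of $S-\E_\tau S$ under $\Pp_\tau$, and let $\eta_3(\tau)=n^{-1}\sum_j\E_\tau|V_\tau^{-1/2}(X_j-\E_\tau X_j)|^3$. As in \cite{KR}, smoothness is measured by
\[
q(T)=\sup\bigl\{|\varphi_\tau(\xi)|:\ \tau\in\Theta,\ |V_\tau^{1/2}\xi|>3/(4\eta_3(\tau)),\ \xi_0\in[-\pi,\pi]^{d_0},\ |\xi_1|\le T\bigr\},
\]
where $\Theta$ is specified below and the supremum of the empty set is zero.

We condition on $\bar X_0=x_0$, where $nx_0\in\Z^{d_0}$. Let $\Lambda$ and $\Lambda_0$ be the Legendre transforms of $\kappa$ and $\kappa(\cdot,0)$. The statistic is $H(\bar X_1)$, where
\[
H(x_1)=\Lambda(x_0,x_1)-\Lambda_0(x_0).
\]
When $d_0=0$ there is no conditioning and $H=\Lambda$. The letters $c,C$ denote positive constants independent of $n$. Our conditions are as follows.
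\begin{itemize}
\item (B1) $\Theta$ is a fixed compact convex polytope which contains $0$ and lies in the interior of $\{\kappa<\infty\}$.
\item (B2) $cI\le V_\tau\le CI$ for $\tau\in\Theta$.
\item (B3) $n^{-1}\sum_j\E_\tau|X_j-\E_\tau X_j|^4\le C$ for $\tau\in\Theta$.
\item (B4) Some $\tau^*=(\tau_0^*,0)\in\Theta$ has $\kappa'(\tau^*)=(x_0,x^*)$. For a fixed $\lambda_1>0$, the point $(x_0,x_1)$ lies in $\kappa'(\Theta)$ whenever $H(x_1)\le\lambda_1$.
\item (B5) $n^{d/2+1}q(\varepsilon)\le C$ for some fixed $\varepsilon>0$.
\end{itemize}
The first three correspond to (A1)--(A3) of \cite{KR}, with four moments in place of five. We have added the shape of $\Theta$ and the upper bound on $V_\tau$, which cost nothing for samples from a fixed distribution. Condition (B4) says that the saddlepoints to be used lie in $\Theta$. Condition (B5) is empty for small $\varepsilon$ if $d_0=0$. If $d_0>0$, it expresses that the conditioning variables have span one, as their local limit theorem requires. It places no restriction on frequencies $|\xi_1|>\varepsilon$.

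For $H(x_1)\le\lambda_1$, let $\hat\tau$ solve $\kappa'(\hat\tau)=(x_0,x_1)$. With $V_*$ the upper left $d_0\times d_0$ block of $V_{\tau^*}$, the formal conditional saddlepoint density is
\[
r(x_1|x_0)=(n/2\pi)^{m/2}(\det V_*/\det V_{\hat\tau})^{1/2}e^{-nH(x_1)}.
\]
On the convex set $\{H\le\lambda_1\}$ we have $H'=\hat\tau_1$ and $H''=(V_{\hat\tau}^{-1})_{11}$. By (B3), $\kappa'''$ and $\kappa^{(4)}$ are bounded on $\Theta$. Hence, on this set,
\begin{equation}\label{H}
H(x^*)=0,\qquad H'(x^*)=0,\qquad cI\le H''\le CI,\qquad |H'''|+|H^{(4)}|\le C .
\end{equation}

\begin{theorem}\label{main}
Assume \textup{(B1)--(B5)}, let $m\ge2$ and fix $0<\lambda_0<\lambda_1$. Uniformly in $0\le\lambda\le\lambda_0$,
\begin{equation}\label{res}
\Pp\bigl(H(\bar X_1)\ge\lambda\mid\bar X_0=x_0\bigr)=\bigl(1+O(\delta_n)\bigr)\int_{\lambda\le H\le\lambda_1}r(x_1|x_0)\,dx_1,
\end{equation}
where we may take
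\begin{itemize}
\item[\textup{(a)}] $\delta_n=1/n$ if $m\ge14$;
\item[\textup{(b)}] $\delta_n=(1+n\lambda)^{1/(m+2)}n^{-m/(m+2)}=O(n^{-(m-1)/(m+2)})$ for every $m\ge2$;
\item[\textup{(c)}] $\delta_n=1/n$ for every $m\ge2$, if $n^{(d+3)/2}q(\varepsilon n)\le C$ for some fixed $\varepsilon>0$.
\end{itemize}
\end{theorem}

Part (a) is the principal result, and we do not claim that (b) is sharp. Part (c) should be compared with (A4) of \cite{KR}, which bounds $n^{2m+2}q(T)$; there $T$ is printed as $n^{-2}$, but the proof uses $T$ of order $n^2$. The restriction $H\le\lambda_1$ only keeps the integrand defined. Integrating over the rest of $\kappa'(\Theta)$ would make an exponentially small relative change.

The theorem is proved in Section 4. We first record the chi-squared forms of the approximation, by the polar transformation used in \cite{RRY,KR}. Let $\Sigma=H''(x^*)^{-1/2}$. For a unit vector $s\in\R^m$, let $\varrho>0$ solve $H(x^*+\varrho\Sigma s)=u^2/2$, and let $\hat\tau$ be the corresponding saddlepoint. Define $G(u)$ as the average over $s$ of
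\[
\gamma(u,s)=\Bigl(\frac{\det V_{\tau^*}}{\det V_{\hat\tau}}\Bigr)^{1/2}\frac{\varrho^{m-1}}{u^{m-2}\,\hat\tau_1\cdot\Sigma s},
\]
and put $\bar Q_m(x)=\Pp(\chi^2_m\ge x)$. Values at $u=0$ are defined by continuity.

\begin{theorem}\label{chi}
In each case of Theorem \ref{main}, with $u=\sqrt{2\lambda}$ and $u^*=u-\log G(u)/(nu)$, the probability in \eqref{res} equals both
\begin{equation}\label{forms}
\bar Q_m(nu^2)\,G(u)\bigl(1+O(\delta_n)\bigr)\quad\text{and}\quad\bar Q_m(nu^{*2})\bigl(1+O(\delta_n)\bigr).
\end{equation}
In cases \textup{(a)} and \textup{(c)},
\begin{equation}\label{kol}
\sup_{x}\bigl|\Pp\bigl(2nH(\bar X_1)\ge x\mid\bar X_0=x_0\bigr)-\bar Q_m(x)\bigr|=O(1/n).
\end{equation}
\end{theorem}

\begin{proof}
In the coordinates $(u,s)$ the integral in \eqref{res} becomes
\[
\E\bigl[G(\chi_m/\sqrt n);\ nu^2\le\chi_m^2\le2n\lambda_1\bigr].
\]
Allow $\varrho$ and $u$ to be negative together. By \eqref{H} and Taylor's formula with integral remainder, $H/\varrho^2$ and $\varrho^{-1}\partial_\varrho H$ are bounded above and below and have two bounded derivatives in $\varrho$. So does the determinant ratio. Thus $\gamma$ is bounded above and below and has two bounded derivatives in $u$. Since $\gamma(-u,s)=\gamma(u,-s)$, the function $G$ is even, with $G(0)=1$ and $G'(u)=O(u)$. Hence $G(v)-G(u)=O(v^2-u^2)$ for $v\ge u\ge0$. The first form follows because $\E[\chi_m^2-x\mid\chi^2_m\ge x]$ is bounded.

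The hazard rate of $\chi_m^2$ at $x$ is $1/2+O(1/(1+x))$. Also $nu^{*2}-nu^2=-2\log G(u)+O(u^2/n)$ and $\log G(u)=O(u^2)$. So $\bar Q_m(nu^{*2})/\bar Q_m(nu^2)=G(u)(1+O(1/n))$, which is the second form. Finally, the difference in \eqref{kol} is $O((1+x)\bar Q_m(x)/n)$ for $x\le2n\lambda_0$, and both tails are exponentially small beyond that point.
\end{proof}

\begin{remark}
The order $1/n$ cannot be improved. For independent exponential coordinates, $r$ is the true density multiplied by the Stirling factor $1+m/(12n)+O(n^{-2})$.

The classical example of four squares shows that (a) fails for $m=2,3,4$. Take $d_0=0$, independent symmetric $\pm1$ coordinates and $n$ even. If $m=4$, each $y\in\Z^4$ with $|y|^2=n-1$ has $\Pp(S=2y)\ge cn^{-2}$ and $nH(2y/n)=2+O(1/n)$. By Jacobi's formula there are $8\sigma(n-1)$ such points, where $\sigma$ is the sum of divisors, and $\sigma(n-1)/n$ is unbounded. So the concentration function of $nH$ at scale $1/n$ is not $O(1/n)$, and \eqref{kol} fails. Deleting independent coordinates can only increase the concentration function. The least $m_0$ such that (a) holds for all $m\ge m_0$ therefore lies between $5$ and $14$.
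\end{remark}

\section{Three examples}

\subsection{The multinomial likelihood ratio test}
Let $(N_1,\dots,N_k)$ be multinomial with $n$ trials and fixed positive probabilities $p_i$. Take $d_0=0$, and let $X_j$ be the vector of indicators of the first $k-1$ cells at trial $j$. Then
\[
2nH(\bar X)=2\sum_iN_i\log\{N_i/(np_i)\}.
\]
If $\lambda_1<\min_i\{-\log(1-p_i)\}$, the set $\{H\le\lambda_1\}$ is a compact subset of the open simplex, so the conditions hold with $\Theta$ a large cube. For $k\ge15$, \eqref{kol} improves the rate $n^{-1+5/(6k-4)}$ of \cite{As} to $1/n$, and \eqref{forms} gives relative error $O(1/n)$ even for exponentially small tail probabilities.

\subsection{Permutation tests for $k$ samples}
Let scores $a_1,\dots,a_n$ satisfy $\sum a_j=0$, $\sum a_j^2=n$ and $|a_j|\le C$, and allocate them at random to groups of sizes $np_1,\dots,np_k$, where $p_i\ge c$. Following \cite{KR}, take $X_j=(I_j,a_jI_j)$, where the $I_j$ are the indicator vectors of the previous example, and condition on $\bar X_0=(p_1,\dots,p_{k-1})$. Then $d_0=m=k-1$ and $\tau^*=0$.

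Let $\Theta=[-1,1]^d$. Under $\Pp_\tau$ each value of $I_j$ has probability at least $c$. So $\xi\cdot V_\tau\xi$ is comparable with $n^{-1}\sum_j|\xi_0+a_j\xi_1|^2=|\xi|^2$, and (B1)--(B3) hold. It follows that $\kappa'(\Theta)$ contains a ball of fixed radius about $\kappa'(0)$, which gives (B4) for a small $\lambda_1$. Also
\begin{equation}\label{perm}
|\varphi_\tau(\xi)|\le\exp\Bigl\{-c\sum_{i<k}\sum_{j}\bigl(1-\cos(\xi_{0i}+a_j\xi_{1i})\bigr)\Bigr\},
\end{equation}
so $q(\varepsilon)\le e^{-cn}$ for small $\varepsilon$. Thus for $k\ge15$ the relative error is $O(1/n)$ uniformly over all such scores, whatever their ties. Binary scores give the exact conditional test in a $2\times k$ table.

For Wilcoxon scores, $a_j=(j-(n+1)/2)/s_n$ with $s_n^2=(n^2-1)/12$, we have $q(2\pi s_n)=1$, so (A4) of \cite{KR} fails. However,
\[
\frac1n\sum_j\cos(\alpha+\beta a_j)=\cos\alpha\,\frac{\sin(n\beta/2s_n)}{n\sin(\beta/2s_n)}
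\]
stays below $1$ by a fixed amount when $|\alpha|\le\pi$, $|\beta|\le\pi s_n$ and $|\alpha|+|\beta|\ge c$. By \eqref{perm}, part (c) applies. This gives relative error $O(1/n)$ for every $k\ge3$, and covers the rank test studied numerically in \cite{KR}.

\subsection{A multivariate permutation test for two samples}
Let $a_j\in\R^m$ satisfy $\sum a_j=0$, $\sum a_ja_j^\top=nI$ and $|a_j|\le C$. Take $X_j=(I_j,a_jI_j)$ with $I_j$ Bernoulli of mean $p\in[c,1-c]$, and condition on $\sum I_j=np$. The conditions are checked as in the previous example, now with $d_0=1$. For $m\ge14$ the relative error is $O(1/n)$, and any of the responses may be discrete.

\section{Proofs of the main results}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants depend only on $d,\Theta,\lambda_0,\lambda_1$ and the constants in the hypotheses, and $n$ is large. Put $\br t=1+|t|$. A basis $g=(g_1,\dots,g_d)$ of $\R^d$ is called \emph{regular} if $|g_l|\le C$ and $|\det g|\ge c$, and a lattice is regular if it has such a basis.

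We give four preliminary lemmas. The first bounds all the conjugate characteristic functions at once.

\begin{lemma}\label{maj}
The summands can be divided into two groups, with sums $S^{(1)}$ and $S^{(2)}$, so that for $i=1,2$, all $\tau\in\Theta$ and all $\xi\in\R^d$,
\[
|\E_\tau e^{\mathrm i\xi\cdot S^{(i)}}|\le e^{-n\psi_i(\xi)},\qquad\psi_i(\xi)=c_0\,\E\sum_{l=1}^d\bigl(1-\cos\xi\cdot g_l^{(i)}\bigr).
\]
Here $c_0>0$ is a constant and $g^{(i)}$ is a random regular basis whose law does not depend on $\tau$. The integral of $e^{-n\psi_i}$ over any unit ball is $O(n^{-d/2})$.
\end{lemma}

\begin{proof}
Let $Y_j=X_j-\E X_j$, with an independent copy $Y_j'$. The functions $\log\E e^{\tau\cdot Y_j}$ are nonnegative and convex, and their sum is $O(n)$ on $\Theta$ by (B2). Their maxima $b_j$ over $\Theta$ are attained at vertices, so $\sum b_j\lesssim n$. Let $A_j=\{|Y_j|\le K,|Y_j'|\le K\}$ if $b_j\le K$, and $A_j=\emptyset$ otherwise. Then $n^{-1}\sum\Pp(A_j^c)\lesssim1/K$. By (B2), (B3) and the Cauchy--Schwarz inequality, we can fix $K$ so that the bounded matrices
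\[
M_j=\E[(Y_j-Y_j')(Y_j-Y_j')^\top;A_j]
\]
have sum at least $cnI$. Random signs show that $\|\sum\pm M_j\|\lesssim\sqrt n$ for some choice of signs. These signs define two groups, in each of which $\sum M_j\ge cnI/3$.

On $A_j$ the density of the conjugate law of $(Y_j,Y'_j)$ is bounded below, so
\[
1-|\E_\tau e^{\mathrm i\xi\cdot X_j}|^2\ge c\,\E[1-\cos\xi\cdot(Y_j-Y_j');A_j].
\]
Let $\pi_i$ be $n^{-1}\sum\Pp(Y_j-Y'_j\in\cdot\,,A_j)$, summed over group $i$ and completed to a probability by an atom at $0$. Then $|\E_\tau e^{\mathrm i\xi\cdot S^{(i)}}|\le\exp\{-cn\int(1-\cos\xi\cdot y)\,\pi_i(dy)\}$. For $d$ independent draws from $\pi_i$, the squared determinant is bounded and has mean $d!\det\int yy^\top\pi_i(dy)\ge c$. So they form a regular basis with probability at least $c$. Conditioning on this event gives $g^{(i)}$, since the conditional marginals are at most $C\pi_i$.

Finally, $\sqrt{\psi_i}$ is even and subadditive, and $\psi_i(\xi)\ge c|\xi|^2$ for $|\xi|\le c$. If $\xi^*$ minimizes $\psi_i$ on a closed ball of small fixed radius, then $c|\xi-\xi^*|^2\le\psi_i(\xi-\xi^*)\le4\psi_i(\xi)$ on that ball. This gives the integral bound.
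\end{proof}

For the next two lemmas, $\Pi$ is any $5$-dimensional subspace of $\R^d$, and $x=x_\pa+x_\perp$ is the orthogonal decomposition with $x_\pa\in\Pi$. The symmetric matrix $A$ satisfies $\|A\|\le C$ and $x\cdot Ax\ge c|x|^2$ for $x\in\Pi$. All bounds are uniform in $\Pi$ and $A$. For $L,M\ge1$ and $|t|\le2$, define the symmetric convex body
\[
D_t(L,M)=\bigl\{(x,y)\in\R^{2d}:|x_\pa|\le L,\ |x_\perp|\le1,\ |(tAx-y)_\pa|\le1/M,\ |(tAx-y)_\perp|\le1\bigr\}.
\]
Given regular lattices $\Gamma,\Gamma'$, let $N(D)$ be the number of points of $\Gamma\times\Gamma'$ in $D$, and put
\[
B_t(L,M)=L^{-5}N(D_t(L,M)).
\]

\begin{lemma}\label{count}
$\displaystyle\int_{n^{-1/4}}^1B_t(\sqrt n,\sqrt n)^{1/2}\,\frac{dt}t\lesssim\frac1n$.
\end{lemma}

\begin{proof}
\emph{Step 1: counting inequalities.} For a symmetric convex body $D$, a translate of $D/2$ contains at most $N(D)$ lattice points. By covering, $N(KD)\lesssim K^{2d}N(D)$ for $K\ge1$. Counting pairs according to their sum gives
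\begin{equation}\label{sum}
N(D)N(D')\le N(D+D')\,N(2D\cap2D').
\end{equation}
Covering and inclusion, respectively, also give
\begin{align}
B_t(L,M)&\lesssim B_t(L_1,M_1)&&(1\le L_1\le L,\ 1\le M_1\le M),\label{mono}\\
B_t(L,M)&\asymp B_{t'}(L,M)&&(|t-t'|\le1/(LM)).\label{const}
\end{align}
We claim that if $1\le W\le\min(L,M)$ and $|t-t'|\le W/(LM)$, then
\begin{equation}\label{two}
B_t(L,M)B_{t'}(L,M)\lesssim(1+LM|t-t'|)^{-5}B_t(L/W,M)\,B_t(L,M/W).
\end{equation}
Put $W_1=\max(1,LM|t-t'|)$, $D=D_t(L,M)$ and $D'=D_{t'}(L,M)$. On $D'$ we have $|(t-t')Ax|\lesssim W_1/M\le1$, so $D+D'\subset CD_t(L,M/W_1)$. On $D\cap D'$ we have $|t-t'||(Ax)_\pa|\le2/M$. Since $A$ is positive on $\Pi$ and $|x_\perp|\le1$, this gives $|x_\pa|\lesssim L/W_1$, so $D\cap D'\subset CD_t(L/W_1,M)$. Now \eqref{sum} proves \eqref{two} with $W_1$ for $W$, and \eqref{mono} completes the claim.

Next, with $\Delta_L(t)=|t|+1/(L^2|t|)$, we have for $t,t'\in(0,2]$
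\begin{equation}\label{mult}
B_t(L,L)\lesssim\Delta_L(t)^5,\qquad B_t(L,L)B_{t'}(L,L)\lesssim\Delta_L(t-t')^5 .
\end{equation}
The second bound is the analogue of the inequality of \cite{BG}. For the first, $y$ lies within $O(1)$ of a $5$-dimensional disc of radius $O(tL)$, so it has $O((1+tL)^5)$ possible values. Given $y$, the vector $x_\pa$ lies in a ball of radius $O(1+1/(tL))$, so $x$ has $O((1+1/(tL))^5)$ possible values.

For the second, let $\mathcal U_t$ be the set of first coordinates $x$ of lattice points in $D_t(L,L)$. Then $|\mathcal U_t|\asymp L^5B_t(L,L)$ and $|\mathcal U_t+\mathcal U_{t'}|\lesssim L^5$. As in \eqref{sum}, the set $(\mathcal U_t-\mathcal U_t)\cap(\mathcal U_{t'}-\mathcal U_{t'})$ has at least $c|\mathcal U_t||\mathcal U_{t'}|L^{-5}$ elements. Each is the first coordinate of a lattice point in $4D_{|t-t'|}(L,L)$, and the first bound applies.

For the rest of the proof fix $s\in[n^{-1/4},1]$, consider $t\in[s,2s]$, and abbreviate $B_t=B_t(\sqrt n,\sqrt n)$.

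\emph{Step 2: small values.} We use a recursion over scales, which takes the place of the G\"otze--Margulis averaging estimate in \cite{GZ}. Let $p=9/20$, let $\ell$ be a large fixed integer, and put $W=(s\sqrt n)^{1/\ell}$ and $\beta=\ell^{-1/2}$. For integers $a,b\ge0$ set
\[
\mathcal I(a,b)=LM\int_s^{2s}B_t(L,M)^p\,dt,\qquad L=W^a/s,\quad M=W^b/s.
\]
By \eqref{mono} and \eqref{mult}, $B_t(L,M)\lesssim B_t(1/s,1/s)\lesssim s^5$. Hence $\mathcal I(a,b)\lesssim sW^{|a-b|}$ if $ab=0$.

If $a,b\ge1$, divide $[s,2s]$ into intervals with lengths between $W/(2LM)$ and $W/(LM)$. On each of them $G_t=\{B_t(L/W,M)B_t(L,M/W)\}^{1/2}$ is constant up to a bounded factor, by \eqref{const}. Take $t'$ in \eqref{two} to maximize $B_{t'}(L,M)$ on the interval. Then
\[
B_t(L,M)^p\lesssim(1+LM|t-t'|)^{-9/8}G_t^p,
\]
so $\int B_t(L,M)^p\,dt\lesssim W^{-1}\int G_t^p\,dt$ over the interval. Summing and applying the Cauchy--Schwarz inequality, we get
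\[
\mathcal I(a,b)\le C\{\mathcal I(a-1,b)\,\mathcal I(a,b-1)\}^{1/2}.
\]
Induction on $a+b$ now gives
\[
\mathcal I(a,b)\le C^{a+b+1}s\,W^{\beta(a-b)^2+\beta(a+b)+1/\beta}.
\]
Indeed, the exponent of $W$ is at least $|a-b|$, and it is the mean of its values at $(a-1,b)$ and $(a,b-1)$. In particular $\mathcal I(\ell,\ell)\le C^{2\ell+1}s\,n^{3/(2\sqrt\ell)}$. Fix $\ell=240^2$, so that this is $O(sn^{1/160})$. Where $B_t\le n^{-1/4}$ we have $B_t^{1/2}\le n^{-1/80}B_t^p$. These $t$ therefore contribute $O(n^{-1-1/160})$ to $\int_s^{2s}B_t^{1/2}dt/t$.

\emph{Step 3: large values.} By \eqref{mult}, any two points of $\{t\in[s,2s]:B_t>n^{-1/4}\}$ are at distance at most $Cn^{-9/10}$ or at least $cn^{-1/10}$. So this set splits into clusters with these bounds on diameter and separation. Let $t_i$ maximize $B_t$ on cluster $i$, and put $b_i=B_{t_i}(n^{1/4},n^{1/4})$. By \eqref{two} with $W=n^{1/4}$ and \eqref{mono},
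\[
B_t^{1/2}\lesssim(1+n|t-t_i|)^{-5/4}b_i^{1/2}
\]
on the cluster, whose contribution to $\int B_t^{1/2}dt$ is thus $O(b_i^{1/2}/n)$.

By \eqref{mult}, $b_i\lesssim s^5$, and $b_ib_j\lesssim|t_i-t_j|^5$ for $i\ne j$. Number the clusters so that $b_1\ge b_2\ge\cdots$. For $j\ge2$, two of $t_1,\dots,t_j$ are within $s/(j-1)$ of each other. Hence $b_j^{1/2}\lesssim(s/j)^{5/4}$ for all $j$. The clusters therefore contribute $O(s^{1/4}/n)$ to $\int_s^{2s}B_t^{1/2}dt/t$. Summing Steps 2 and 3 over dyadic $s$ proves the lemma.
\end{proof}

We now transfer this bound to the characteristic function of a quadratic form on a slab.

\begin{lemma}\label{slab}
Let $w(x)=\exp(-|x_\pa|^2/n-|x_\perp|^2)$ and $\sigma_n=n^{-(d-5)/2}$. Let $\tau\in\Theta$, let $Y$ be any nonrandom translate of $S$, and put
\[
\theta(t)=\sup_{\zeta\in\R^d}\bigl|\E_\tau\,w(Y)\exp(\mathrm it\,Y\cdot AY/2+\mathrm i\zeta\cdot Y)\bigr|.
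\]
Then $\int_{n^{-1/4}\le|t|\le1}\theta(t)\,dt/|t|\lesssim\sigma_n/n$.
\end{lemma}

\begin{proof}
Write $Y=S^{(1)}+Y^{(2)}$, and let $\tilde S$ be an independent copy of $S^{(1)}$ under $\Pp_\tau$. Put $U=S^{(1)}-\tilde S$ and $X=Y^{(2)}+(S^{(1)}+\tilde S)/2$. Apply the Cauchy--Schwarz inequality in $Y^{(2)}$ and expand the square. The product of the two weights is $w(X)^2w(U)^{1/2}$, and the difference of the two phases is $tAU\cdot X+\zeta\cdot U$. Now $w(x)^2=\E e^{\mathrm i\eta\cdot x}$, where $\eta$ is centred normal with variance $4/n$ along $\Pi$ and $4$ along $\Pi^\perp$. Averaging over $Y^{(2)}$ and using Lemma \ref{maj}, we obtain
\begin{equation}\label{sym}
\theta(t)^2\le\E\bigl[w(U)^{1/2}e^{-n\psi_2(tAU+\eta)}\bigr].
\end{equation}

For a basis $g$ let $f_g(\xi)=\exp\{-c_0n\sum_l(1-\cos\xi\cdot g_l)\}$. This is the characteristic function of $Z_g=\sum_l\nu_lg_l$, where the $\nu_l$ are independent differences of two independent Poisson variables of mean $c_0n/2$. Jensen's inequality gives $e^{-n\psi_i/2}\le\E f_{g^{(i)}}^{1/2}$. So, by Minkowski's inequality in $L^2(\nu)$, for any finite positive measure $\nu$,
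\begin{equation}\label{mink}
\Bigl(\int e^{-n\psi_i}d\nu\Bigr)^{1/2}\le\E\Bigl(\int f_{g^{(i)}}\,d\nu\Bigr)^{1/2}.
\end{equation}
Write $g=g^{(1)}$ and $g'=g^{(2)}$. Then \eqref{sym} and \eqref{mink} give $\theta(t)\le\E_{g'}\{\E_Uk(U)\}^{1/2}$, where
\[
k(x)=w(x)^{1/2}\,\E_\eta f_{g'}(tAx+\eta)=w(x)^{1/2}\,\E\bigl[w(Z_{g'})^2e^{\mathrm itAx\cdot Z_{g'}}\bigm|g'\bigr].
\]
The last expression shows that $k$ is the Fourier transform of a finite positive measure $\nu$. Hence $\E_Uk(U)=\int|\E_\tau e^{\mathrm i\xi\cdot S^{(1)}}|^2\nu(d\xi)\le\int e^{-n\psi_1}d\nu$. A second use of \eqref{mink} yields
\[
\theta(t)\le\E_{g,g'}\bigl\{\E[k(Z_g)\mid g,g']\bigr\}^{1/2}.
\]

Let $\Gamma$ be the lattice generated by $g$, and let $\Gamma'=\{y:y\cdot g_l'\in2\pi\Z\text{ for all }l\}$. Both are regular. The atoms of $Z_g$ are $O(n^{-d/2})$, and $f_{g'}(\xi)\le\sum_{y\in\Gamma'}e^{-cn|\xi-y|^2}$. Convolving these Gaussians with the law of $\eta$ gives
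\[
k(x)\lesssim\sigma_n\sum_{y\in\Gamma'}e^{-c\|(x,y)\|^2},
\]
where $\|\cdot\|$ is the norm with unit ball $D=D_t(\sqrt n,\sqrt n)$. Since $N(KD)\lesssim K^{2d}N(D)$,
\[
\E[k(Z_g)\mid g,g']\lesssim\sigma_nn^{-d/2}N(D)=\sigma_n^2B_t(\sqrt n,\sqrt n).
\]
As $\theta$ is even, Lemma \ref{count} completes the proof.
\end{proof}

Real forms of odd degree are known to vanish on large subspaces, by a Stiefel--Whitney class argument \cite{DK}. We compute the class in the case we need, to get a smaller dimension than the general bound there.

\begin{lemma}\label{cubic}
Every real cubic form on $\R^{13}$ vanishes identically on some $5$-dimensional subspace.
\end{lemma}

\begin{proof}
Restriction of the form gives a section of $\mathrm{Sym}^3\mathcal T^*$, where $\mathcal T$ is the tautological bundle on the Grassmannian of $5$-planes in $\R^{13}$. The section has a zero if the top Stiefel--Whitney class is nonzero. The mod $2$ cohomology of the Grassmannian is the quotient of the symmetric polynomials in the roots $t_1,\dots,t_5$ of $\mathcal T^*$ in which the Schur polynomials $s_\alpha$ with $\alpha_1\le8$ form a basis and the others vanish \cite{Ch}. By the splitting principle the top class is
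\[
\prod_{i\le j\le l}(t_i+t_j+t_l)=(t_1\cdots t_5)^5\prod_{i<j<l}(t_i+t_j+t_l)\pmod2 .
\]
The first factor adds $5$ to each part of a partition. So it suffices that $s_{3331}$ has an odd coefficient in the last product. This is a Boolean product polynomial, whose Schur expansions are studied in \cite{BBT}; we check the coefficient directly.

Setting $t_5=0$ does not change the coefficient. With $e_i$ the elementary symmetric polynomials in four variables, the product becomes
\[
\prod_{i<j\le4}(t_i+t_j)\prod_{i\le4}(e_1-t_i)=s_{321}\,(e_2e_1^2-e_3e_1+e_4).
\]
By Pieri's rule, the coefficients of $s_{3331}$ in $s_{321}e_2e_1^2$, $s_{321}e_3e_1$ and $s_{321}e_4$ are $4$, $1$ and $0$. The required coefficient is $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the conditional law of $S_1/\sqrt n$, and put
\[
F(y)=nH(y/\sqrt n),\qquad\rho(y)=n^{-m/2}r(y/\sqrt n\,|\,x_0).
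\]
On $\{F\le n\lambda_1\}$, \eqref{H} shows that $F''\asymp I$, $F'''=O(n^{-1/2})$, $F^{(4)}=O(1/n)$ and $|F'|^2\asymp F$. On the same set $e^F\rho\asymp1$. By polar coordinates about the minimum, the image of Lebesgue measure under $F$ has density $\asymp s^{m/2-1}$ for $0<s<n\lambda_1$.

Let $\lambda_2=(\lambda_0+\lambda_1)/2$, take $0\le h\le n\lambda_2$, and put $R=\sqrt{1+h}\lesssim\sqrt n$. We shall prove that, for every interval $\mathcal J\subset[h,h+1]$,
\begin{equation}\label{shell}
\Bigl|\int_{F\in\mathcal J}e^F\,(d\mu-\rho\,dy)\Bigr|\lesssim\delta_nR^{m-2},
\end{equation}
where in case (b) $\delta_n$ is evaluated at $\lambda=h/n$. The theorem is deduced from this in Step 6.

\medskip\emph{Step 1: local conjugation.} As in \cite{vB,KR}, we use a different conjugate law near each point. Let $\mathcal Z$ be the set of points within distance $1$ of $\{h\le F\le h+1\}$. It has volume $O(R^{m-1})$, and each of its points is within $O(1)$ of $\{F=h+1\}$.

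For $z\in\mathcal Z$, let $\tau$ be the saddlepoint at $(x_0,z/\sqrt n)$, and let $v=F'(z)=\sqrt n\,\tau_1$. Then $1+|v|\asymp R$. Let
\[
P(u)=F(z)+v\cdot u+Q(u)
\]
be the cubic Taylor polynomial of $F(z+u)$. For $|u|\le2$ we have $F(z+u)=P(u)+O(1/n)$ and $Q''\asymp I$. Define
\[
\mu_z(du)=\pi_*^{-1}\Pp_\tau\bigl(S_0=nx_0,\ S_1/\sqrt n-z\in du\bigr),\qquad\pi_*=\Pp_{\tau^*}(S_0=nx_0).
\]
Then $\mu(z+du)=e^{-F(z)-v\cdot u}\mu_z(du)$, and
\[
\hat\mu_z(\xi)=\int e^{\mathrm i\xi\cdot u}\mu_z(du)=\frac1{(2\pi)^{d_0}\pi_*}\int_{[-\pi,\pi]^{d_0}}\varphi_\tau(\xi_0,\xi/\sqrt n)\,d\xi_0 .
\]
Let $p_z(u)=(2\pi)^{-m}\int_{|\xi|\le\varepsilon\sqrt n}e^{-\mathrm i\xi\cdot u}\hat\mu_z(\xi)\,d\xi$. We claim that
\begin{equation}\label{edge}
e^{Q(u)}p_z(u)=(e^F\rho)(z+u)+O(1/n),\qquad|u|\le1.
\end{equation}

By (B3), each summand has variance $O(\sqrt n)$. For $|\zeta|\le n^{1/8}$ we may therefore expand the logarithm of each factor of $\varphi_\tau(\zeta/\sqrt n)$, to get
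\[
\varphi_\tau(\zeta/\sqrt n)=e^{-\zeta\cdot V_\tau\zeta/2}\Bigl\{1-\frac{\mathrm i\kappa'''[\zeta,\zeta,\zeta]}{6\sqrt n}+O\Bigl(\frac{|\zeta|^4+|\zeta|^6}n\Bigr)\Bigr\}.
\]
The usual symmetrization bound gives $|\varphi_\tau(\xi)|\le e^{-n\xi\cdot V_\tau\xi/4}$ when $|V_\tau^{1/2}\xi|\le3/(4\eta_3)$. The remaining $\zeta$ in the integral for $p_z$ have volume $O(n^{d/2})$, and contribute $O(1/n)$ by (B5). The same estimates at $\tau^*$, where the odd term integrates to zero, give
\[
\pi_*=(2\pi n)^{-d_0/2}(\det V_*)^{-1/2}(1+O(1/n)).
\]
With $b=V_\tau^{-1}(0,u)$, Fourier inversion now yields
\[
p_z(u)=\frac{(\det V_*)^{1/2}e^{-b\cdot V_\tau b/2}}{(2\pi)^{m/2}(\det V_\tau)^{1/2}}\Bigl\{1+\frac{\kappa'''[b,b,b]}{6\sqrt n}-\frac{\operatorname{tr}(V_\tau^{-1}\kappa'''[b])}{2\sqrt n}\Bigr\}+O(1/n).
\]
Here $Q(u)=b\cdot V_\tau b/2-\kappa'''[b,b,b]/(6\sqrt n)$, and the trace term is the linear Taylor term of the determinant factor in $\rho(z+u)$. This proves \eqref{edge}.

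Since $\pi_*\asymp n^{-d_0/2}$, Lemma \ref{maj} also provides a function $\Psi$, \emph{independent of $z$}, such that
\begin{equation}\label{Psi}
|\hat\mu_z(\xi)|\le\Psi(\xi)\lesssim n^{d_0/2},\qquad\int_{|\xi|\le K}\Psi(\xi)\,d\xi\lesssim(1+K/\sqrt n)^m\quad(K>0).
\end{equation}

\medskip\emph{Step 2: smoothing the statistic.} Fix a smooth probability density $\chi$ supported in the unit ball of $\R^m$, and let $a=\chi e^Q$. By positivity,
\begin{equation}\label{loc}
\int_{F\in\mathcal J}e^Fd\mu=(1+O(1/n))\int_{\mathcal Z}\int a(u)1_{\mathcal J}(F(z+u))\,\mu_z(du)\,dz.
\end{equation}
Let $1\le T\le n$. The Beurling--Selberg functions \cite{Va} of an interval with endpoints $h_1,h_2$ are an integrable majorant and minorant of its indicator. Their Fourier transforms are supported in $[-T,T]$, and they differ from the indicator at $s$ by $O(\sum_i(1+T|s-h_i|)^{-2})$. Let $\beta^+$ be the majorant for $\mathcal J$ enlarged by $C/n$ at each end. Let $\beta^-$ be the minorant for $\mathcal J$ shortened in the same way, or zero if nothing is left. Both have Fourier transforms $O(1/\br t)$.

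Take a translate $\omega\ge0$ of a fixed smooth function, equal to $1$ on $[h-1,h+2]$ and supported in $[h-2,h+3]$. Then for $|u|\le1$,
\[
(\omega\beta^-)(P(u))\le1_{\mathcal J}(F(z+u))\le(\omega\beta^+)(P(u)).
\]
Since $T\le n$, either bound differs from the middle term by $O(\sum_i(1+T|F(z+u)-h_i|)^{-2})$, where $h_1,h_2$ are now the endpoints of $\mathcal J$. Both vanish unless $|F(z+u)-h|\le4$. So \eqref{edge} and the bound on the density of $F$ give
\[
\int_{\mathcal Z}\int a\,(\omega\beta^\pm)(P)\,p_z\,du\,dz=\int_{F\in\mathcal J}e^F\rho\,dy+O(R^{m-2}/T),
\]
and the main term here is $O(R^{m-2})$. Write $\beta^\pm$ as Fourier integrals and use \eqref{loc}. The left side of \eqref{shell} is then at most a constant times
\begin{equation}\label{smooth}
\frac{R^{m-2}}T+\mathcal E(T),\qquad\mathcal E(T)=\int_{\mathcal Z}\int_{-T}^T|E_z(t)|\,\frac{dt}{\br t}\,dz,
\end{equation}
where
\[
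E_z(t)=\int a\,\omega(P)\,e^{\mathrm itP}\,(d\mu_z-p_z\,du).
\]

\medskip\emph{Step 3: curvature, and case \textup{(b)}.} We show that
\begin{equation}\label{low}
\mathcal E(T)\lesssim R^{m-1}(T/n)^{m/2}.
\end{equation}
Let $J_z(t,\xi)=\int a(u)e^{\mathrm itP(u)-\mathrm i\xi\cdot u}du$. All derivatives of $a$ and $Q$ are bounded on the unit ball, and $Q''\asymp I$. Use the stationary phase bound when $|\xi-tv|\le C\br t$, and repeated integration by parts otherwise \cite[Chapter VIII]{St}. For each fixed $\nu$ this gives
\begin{equation}\label{stat}
|J_z(t,\xi)|\lesssim\br t^{-m/2}\bigl(1+|\xi-tv|/\br t\bigr)^{-\nu}.
\end{equation}
Writing $\omega$ as a Fourier integral, we also have
\begin{equation}\label{Ee}
|E_z(t)|\lesssim\int\br{t-t'}^{-\nu}e_z(t')\,dt',\qquad e_z(t)=\int_{|\xi|>\varepsilon\sqrt n}|J_z(t,\xi)\hat\mu_z(\xi)|\,d\xi.
\end{equation}
Hence $\mathcal E(T)\lesssim\int_{|\xi|>\varepsilon\sqrt n}\Psi(\xi)\mathcal K(\xi)\,d\xi$, where
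\[
\mathcal K(\xi)=\int_{\mathcal Z}\int_\R\br t^{-1-m/2}(1+|t|/T)^{-m}\bigl(1+|\xi-tv|/\br t\bigr)^{-2m}\,dt\,dz .
\]

We need a geometric fact. For a unit vector $e$ and $K\ge1$, the set of $z\in\mathcal Z$ with $F'(z)$ within $K$ of the ray $\R_+e$ has diameter $O(K)$. To see this, move two such points $z,z'$ by $O(1)$ onto $\{F=h+1\}$, and label them so that $e\cdot(z-z')\le0$. Strong convexity then gives
\[
c|z-z'|^2\le F'(z)\cdot(z-z')\lesssim K|z-z'|.
\]
Applying the fact to $\pm e$ and summing over dyadic $K$, we get
\begin{equation}\label{ray}
\int_{\mathcal Z}\int_\R(1+|se-v|)^{-2m}\,ds\,dz\lesssim1.
\end{equation}

Write $\xi=R\varrho e$, so that $\varrho\ge c$ when $|\xi|>\varepsilon\sqrt n$. We claim that
\begin{equation}\label{K}
\mathcal K(\xi)\lesssim R^{-1}\varrho^{-m/2}(1+\varrho/T)^{-m}.
\end{equation}
For $|t|\le c_1\varrho$, with $c_1$ small, we have $|\xi-tv|\ge R\varrho/2$ and $(1+|t|/T)^{-1}\lesssim(\varrho/\br t)(1+\varrho/T)^{-1}$. The integral over these $t$ is $O(R^{-2m}\varrho^{-m/2}(1+\varrho/T)^{-m})$, which suffices since $\mathcal Z$ has volume $O(R^{m-1})$. For $|t|>c_1\varrho$ we have $\br t\asymp|t|$, and $|t|^{-1-m/2}\lesssim\varrho^{1-m/2}t^{-2}$ because $m\ge2$. The substitution $s=R\varrho/t$ turns $\varrho t^{-2}dt$ into $ds/R$, and \eqref{ray} gives \eqref{K}.

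By \eqref{Psi} and \eqref{K},
\[
\mathcal E(T)\lesssim\sum_{\varrho\text{ dyadic}}(R\varrho/\sqrt n)^mR^{-1}\varrho^{-m/2}(1+\varrho/T)^{-m},
\]
which proves \eqref{low}. Taking $T=(n^{m/2}/R)^{2/(m+2)}$ in \eqref{smooth} proves \eqref{shell} in case (b).

\medskip\emph{Step 4: slabs, and case \textup{(a)}.} Let $m\ge14$ and $T=n$. By \eqref{low},
\[
\mathcal E(n^{3/4})\lesssim R^{m-1}n^{-m/8}\lesssim R^{m-2}/n.
\]
By \eqref{Psi} and \eqref{stat}, the part of $E_z(t)$ involving $p_z$ is $O(\br t^{-m/2})$, and its contribution from $|t|\ge n^{3/4}$ is smaller still. It remains to prove, for each $z\in\mathcal Z$, that
\begin{equation}\label{high}
\int_{n^{3/4}\le|t|\le n}\Bigl|\int a\,\omega(P)e^{\mathrm itP}d\mu_z\Bigr|\frac{dt}{|t|}\lesssim\frac1{nR}.
\end{equation}

The cubic part of $P$ is $n^{-1/2}\mathcal C$, where the form $\mathcal C$ has bounded coefficients. Since $\dim v^\perp\ge13$, Lemma \ref{cubic} gives a $5$-dimensional subspace $\Pi\subset v^\perp$ on which $\mathcal C$ vanishes. Let $\Pi'$ be its orthogonal complement in $\R^m$, and $u'$ the projection of $u$ on $\Pi'$. With a smooth probability density $\chi_1$ supported in the unit ball of $\Pi'$, insert
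\begin{equation}\label{part}
1=n^{(m-5)/2}\int_{\Pi'}\chi_1\bigl(\sqrt n(u'-y)\bigr)\,dy
\end{equation}
in the inner integral of \eqref{high}. On the slab indexed by $y$, write
\[
u=y+\alpha+\gamma/\sqrt n,\qquad\alpha\in\Pi,\quad\gamma\in\Pi',\quad|\alpha|,|\gamma|\le1.
\]
Then $P(u)=F(z)+v\cdot y+v\cdot\gamma/\sqrt n+Q(u)$, and $|v|\lesssim\sqrt n$. So all derivatives of $P$ in $(\alpha,\gamma)$ are bounded. Moreover, the slab contributes only if $|y|\le2$ and $|F(z)+v\cdot y-h|\le C$. As $v\in\Pi'$, these $y$ have measure $O(1/R)$.

Let $P_y$ be the quadratic Taylor polynomial of $P$ at $y$. Because $\mathcal C(\alpha)=0$,
\[
n\{P(u)-P_y(u)\}=\sqrt n\,\mathcal C(\alpha+\gamma/\sqrt n)
\]
is a polynomial in $(\alpha,\gamma)$ with bounded coefficients. Put $Y=S-(nx_0,\sqrt n(z+y))$, so that $Y_1=\sqrt n\alpha+\gamma$. Since $Y_0$ is an integer vector, the indicator of $Y_0=0$ equals $\chi_0(Y_0)$ for a fixed smooth $\chi_0$ of compact support. Identify $\Pi$ with $\{0\}\times\Pi\subset\R^d$, so that the weight in Lemma \ref{slab} is $w(Y)=\exp(-|Y_0|^2-|\alpha|^2-|\gamma|^2)$. Consider
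\[
w(Y)^{-1}\chi_0(Y_0)\,\chi_1(\gamma)\,a(u)\,\omega(P(u))\,e^{\mathrm it\{P(u)-P_y(u)\}}
\]
as a function of $(Y_0,\alpha,\gamma)\in\R^{d_0}\times\Pi\times\Pi'$. It has bounded support and bounded derivatives of each order, uniformly for $|t|\le n$. Its Fourier transform therefore has bounded $L^1$ norm.

Up to affine terms in $Y$, we have $tP_y(u)=(t/n)\,Y\cdot AY/2$ with $A=0\oplus P''(y)$. This matrix is bounded, and uniformly positive on $\Pi$. By Fourier inversion, with $\theta$ as in Lemma \ref{slab},
\[
\Bigl|\int\chi_1\bigl(\sqrt n(u'-y)\bigr)\,a\,\omega(P)e^{\mathrm itP}d\mu_z\Bigr|\lesssim n^{d_0/2}\,\theta(t/n).
\]
By that lemma, the integral of the right side against $dt/|t|$ over $n^{3/4}\le|t|\le n$ is $O(n^{-(m-5)/2-1})$. Integrating over $y$ in \eqref{part} gives \eqref{high}. This proves \eqref{shell} in case (a).

\medskip\emph{Step 5: case \textup{(c)}.} We may use the same $\varepsilon$ in (B5) and (c). Take $T=c_2n$, with $c_2$ so small that $2T|v|\le\varepsilon n^{3/2}/2$. By \eqref{stat}, $\int|J_z(t,\xi)|d\xi\lesssim\br t^{m/2}$, so $e_z(t)\lesssim n^{d_0/2}\br t^{m/2}$ for all $t$.

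For $\varepsilon\sqrt n<|\xi|\le\varepsilon n^{3/2}$, the hypothesis gives
\[
|\hat\mu_z(\xi)|\lesssim n^{d_0/2}\{q(\varepsilon n)+e^{-cn}\}\lesssim n^{-(m+3)/2}.
\]
For larger $|\xi|$ and $|t|\le2T$, we have $|\xi-tv|\ge|\xi|/2\gtrsim\sqrt n\br t$. By \eqref{stat}, this range contributes less than any fixed power of $1/n$. Thus $e_z(t)\lesssim n^{-3/2}(\br t/n)^{m/2}$ for $|t|\le2T$, and by \eqref{Ee} the same bound holds for $|E_z(t)|$ when $|t|\le T$. Hence $\mathcal E(T)\lesssim R^{m-1}n^{-3/2}\lesssim R^{m-2}/n$, which proves \eqref{shell} in case (c).

\medskip\emph{Step 6: summing the shells.} Now let $h=n\lambda$. The integral in \eqref{res} is $\asymp e^{-h}(1+h)^{m/2-1}$. Apply \eqref{shell} within each interval $[h+j,h+j+1)$ with $h+j\le n\lambda_2$, and integrate by parts against $e^{-s}$. The resulting errors sum to $O(\delta_ne^{-h}(1+h)^{m/2-1})$. It remains to bound the two measures on $\{F\ge n\lambda_2\}$. For $\rho$ the mass is $O(n^{m/2}e^{-n\lambda_2})$.

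For $\mu$, take a $1/n$-net of $\{H=\lambda_2\}$, consisting of $O(n^m)$ points $x^i$ of that surface with saddlepoints $\tau^i$. Any $x$ with $H(x)\ge\lambda_2$ can be written as $x'+s(x'-x^*)$ with $H(x')=\lambda_2$ and $s\ge0$. Choose $x^i$ within $1/n$ of $x'$. Convexity gives $\tau_1^i\cdot(x^i-x^*)\ge\lambda_2$, and so $\tau_1^i\cdot(x-x^i)\ge-C/n$. By Markov's inequality,
\[
\Pp\bigl(\bar X_0=x_0,\ \tau_1^i\cdot(\bar X_1-x^i)\ge-C/n\bigr)\lesssim e^{-n\Lambda_0(x_0)-n\lambda_2}.
\]
Since $\Pp(\bar X_0=x_0)=\pi_*e^{-n\Lambda_0(x_0)}$, it follows that $\mu(F\ge n\lambda_2)\lesssim n^de^{-n\lambda_2}$. Both remainders are exponentially small relative to $e^{-n\lambda_0}$, and the theorem follows.
\end{proof}

\end{document}
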